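# The Killing algebra of a separated Riemannian stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrera-Carmona and Valencia state that the geometric Killing fields of a proper Riemannian groupoid with compact orbit space form a finite-dimensional Lie algebra. We show that this fails for an action of $Sp(1)$ on $S^5$. We replace it by a necessary and sufficient condition that needs no compactness, together with a formula for the algebra. The main step shows that a vector field on a separated stack that is tangent to the orbits is determined by its linearizations.

## 1. Introduction

Let $\mathcal G\rightrightarrows M$ be a proper Lie groupoid with a Riemannian groupoid metric [HF1]. Assume its orbit space $X$ is connected, and put $n=\dim X$. For $x\in M$, the compact isotropy group $K_x$, with Lie algebra $\mathfrak k_x$, acts orthogonally on the normal space $\nu_x$ to the orbit. We also write $x$ for the image of $x$ in $X$.

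Let $\mathfrak X$ be the Lie algebra of multiplicative vector fields $(\xi,v)$ modulo the fields $\delta a=(a^r-a^l,\rho a)$, where $a$ is a section of the Lie algebroid [OW]. We consider two subalgebras.

- The algebra $\mathfrak o$ of *geometric Killing fields* [HV] consists of the classes for which the local flow of $v$ induces isometries between the normal spaces.
- The ideal $\mathfrak v$ of *vertical fields* consists of the classes for which $v$ is tangent to every orbit.

### Previous results

The finiteness theorem of [HV, §4.2] states that $\dim\mathfrak o<\infty$ if $X$ is compact. It gives no bound. The recent preprint [MHV, Theorem A] states that $\mathfrak X$ is isomorphic to the algebra of stratified vector fields on $X$, so that $\mathfrak v=0$. It announces a stacky Myers–Steenrod theorem as an expected application.

For orbifolds the bound $n(n+1)/2$ is known [BZ]. For proper isometric actions on complete manifolds, Alexandrino and Radeschi [AR] proved that isometric flows on the orbit space lift to smooth equivariant flows.

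Both the finiteness statement and the statement $\mathfrak v=0$ need correction.

**Example 1.** Let $Sp(1)$ act on $S^5\subset\mathbb H\oplus\mathbb R^2$ by left multiplication, and give the action groupoid any groupoid metric. For smooth $f:\mathbb R^2\to\operatorname{Im}\mathbb H$, the field $Y_f(q,y)=(qf(y),0)$ is invariant, so it defines a multiplicative field. Its flow is $(q,y)\mapsto(qe^{tf(y)},y)$.

This flow induces the identity on $X$, so it is isometric on normal spaces where $q\ne0$. Where $q=0$, its derivative on $\nu=\mathbb H\oplus\mathbb R$ is right multiplication by a unit quaternion, which preserves every $Sp(1)$-invariant inner product. Hence $[Y_f]\in\mathfrak o\cap\mathfrak v$.

If $[Y_f]=0$, then $qf(y)=\psi(q,y)q$ for a smooth $\psi:S^5\to\operatorname{Im}\mathbb H$. Differentiating at $q=0$ gives $wf(y)=\psi(0,y)w$ for all $w\in\mathbb H$. So $f(y)$ is central, hence zero, when $|y|=1$. Therefore **$\mathfrak o$ is infinite-dimensional**, although $X$ is compact.

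The proof in [HV] passes to a blow-up. There $qf(y)\bar q/|q|^2$ is smooth and these classes vanish, so the surjection onto $\mathfrak o$ used in that proof is not well defined.

### New results

For an orthogonal representation $V$ of a compact Lie group $K$, put
$$\mathfrak a(K,V)=\{\Lambda\in\operatorname{End}(V)^K:\ \Lambda w\in\mathfrak k w\text{ for all }w\in V\}\subset\mathfrak{so}(V).$$
Let $\mathfrak q(K,V)$ be its quotient by the image of $\mathfrak k^K$. Set
$$\mathfrak q_x=\mathfrak q(K_x,\nu_x),\qquad Z=\{x\in X:\mathfrak q_x\neq0\}.$$
These do not depend on the metric.

**Theorem A.**

(a) We have $\mathfrak v\subset\mathfrak o$ and $\dim\mathfrak o/\mathfrak v\le n(n+1)/2$. If $X$ is complete, then $\mathfrak o/\mathfrak v\cong\operatorname{Lie}\operatorname{Isom}(X)$.

(b) Linearization defines an injective map $j:\mathfrak v\to\prod_{x\in X}\mathfrak q_x$, which is onto every finite subproduct.

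(c) The algebra $\mathfrak o$ is finite-dimensional if and only if $Z$ is finite. In that case
$$\mathfrak o\cong(\mathfrak o/\mathfrak v)\oplus\bigoplus_{x\in Z}\mathfrak q_x$$
as Lie algebras. Each summand $\mathfrak q_x$ is then $\mathbb R$ if $n\ge2$, and is $\mathbb R$ or $\mathfrak{sp}(1)$ if $n=1$.

Thus for complete $X$ of dimension at least two,
$$\dim\mathfrak o=\dim\operatorname{Isom}(X)+|Z|\qquad\text{in }\mathbb N\cup\{\infty\}.$$
Also, $\mathfrak v=0$ if and only if $Z=\emptyset$.

Call $x$ a *wall point* if it lies on a codimension-one stratum of $X$. Equivalently, $\nu_x=S_0\oplus S_1$, where $K_x$ acts trivially on $S_0$ and transitively on the unit sphere of $S_1\ne0$.

**Corollary B.** Suppose that no wall point has $\dim S_1\in\{4,6,8,\dots\}$. Then $\mathfrak v=0$ and $\dim\mathfrak o\le n(n+1)/2$. This applies if $\mathcal G$ is regular, if all the $\mathfrak k_x$ are abelian, or if $X$ has no codimension-one strata.

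The bound is attained by the round sphere. The next example shows that the extra summands in (c) occur in every dimension $n\geq 2$.

**Example 2.** Let $K=\{(g_i)\in U(2)^n:\prod\det g_i=1\}$ act on $(\mathbb C^2)^n$. At the origin, $\mathfrak q=\mathbb R^n/\mathbb R^{n-1}$. At any other point the isotropy group acts on the vanishing summands as a full product of copies of $U(2)$, so $\mathfrak q=0$. The orbit space is an orthant, and $\mathfrak o=\mathbb R$.

Whether a field tangent to the orbits of a representation comes from a map into the Lie algebra is a classical question; see Dixmier [D], Schwarz [S] and Panyushev [Pa]. Part (b) answers it for invariant fields of every compact group action. The use of codimension-one strata and of depth arguments in §4 follows Schwarz.

## 2. Results used

For a $K$-manifold $S$ and a map $\psi:S\to\mathfrak k$, write $(\rho\psi)(w)=\psi(w)\cdot w$.

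**(F1) Charts** [CS, CM]. Through each $x$ there is a slice $S$, identified with a ball in $\nu_x$, with $\mathcal G|_S=K_x\ltimes S$. The sets $S/K_x$ form an open cover of $X$. The algebra $C^\infty(X)$ of smooth invariant functions has partitions of unity. The set $X_{pr}$ of *principal* points, those with trivial normal representation, is a connected open dense $n$-manifold.

**(F2) Vector fields** [OW, CMS; He, Prop. 5.1]. Multiplicative fields have flows by local automorphisms. The $C^\infty(X)$-module $\mathfrak X$ is Morita invariant. Over a chart it is the space of invariant fields on $S$ modulo $\rho\,C^\infty(S,\mathfrak k_x)^{K_x}$. The identification is made by changing a representative by some $\delta a$, so that $v$ is tangent to $S$ and invariant, and then restricting. By partitions of unity, a class that vanishes locally on $X$ vanishes.

**(F3) Distance** [PPT, HF2, HM]. The normal metrics make $X$ a length space and $X_{pr}$ a Riemannian manifold. Locally $X$ is isometric to $S/K_x$ for a $K_x$-invariant metric on $S$. Minimizing geodesics between principal points stay principal, by Kleiner's lemma [AB].

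**(F4) Mendes** [Me]. Consider the group of isometries of $V/K$ fixing the vertex. Every element of its identity component is induced by an element of $O(V)^K$.

**(F5) Malgrange and Poénaru.** A smooth vector-valued map is a $C^\infty$-combination of finitely many analytic ones if its Taylor series at each point is a formal combination of theirs [Ma, Ch. VI]. Smooth equivariant maps between representations of a compact group are $C^\infty$-combinations of finitely many polynomial equivariant maps [Po].

**(F6) Luna–Richardson** [LR]. If $H$ is a principal isotropy group of $V$ and $N=N_K(H)$, then restriction gives $\mathbb R[V]^K\cong\mathbb R[V^H]^N$, and $V/K=V^H/N$.

**(F7) Invariant rings.** The invariant ring of a compact group representation is Cohen–Macaulay, and its top local cohomology at the irrelevant ideal lies in negative degrees. Both follow from the rationality of its singularities [Bo, W].

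**(F8) Transitive groups on spheres** (Montgomery–Samelson, Borel; see [Be, 7.13]). The compact connected linear groups transitive on a sphere of positive dimension, with their isotropy groups, are:

- $SO(m)/SO(m-1)$, $\ U(m)/U(m-1)$, $\ SU(m)/SU(m-1)$;
- $Sp(m)E/Sp(m-1)E$, with $E=1$, $U(1)$ or $Sp(1)$;
- $G_2/SU(3)$, $\ Spin(7)/G_2$, $\ Spin(9)/Spin(7)$.

## 3. Proof of Theorem A(a)

Each class in $\mathfrak X$ projects to a vector field on $X_{pr}$. The projection vanishes exactly when $v$ annihilates $C^\infty(X)$, that is, when the class is vertical.

**Lemma 3.** A class lies in $\mathfrak o$ if and only if its projection to $X_{pr}$ is Killing.

*Proof.* Necessity is clear. Suppose the projection is Killing. Let $\varphi$ be a time-$t$ map of $v$ defined near $x$, and let $y=\varphi(x)$. Choose $f\in C^\infty(X)$ equal to $|w|^2$ near the centre of a chart at $y$. Its Hessian at $y$ is $2\langle P\cdot,\cdot\rangle$, where $P$ is the orthogonal projection of $T_yM$ onto $\nu_y$. So $|df|^2-4f$ has zero 2-jet at $y$.

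Put $f'=f\circ\varphi$. The identity $|df'|^2=|df|^2\circ\varphi$ holds at principal points, hence everywhere near $x$. So $|df'|^2-4f'$ has zero 2-jet at $x$.

If $2\langle P'\cdot,\cdot\rangle$ is the Hessian of $f'$ at $x$, this says $P'^2=P'$. The kernel of the symmetric operator $P'$ is the tangent space to the orbit. So $P'$ is the orthogonal projection onto $\nu_x$, which means that $\varphi$ induces an isometry $\nu_x\to\nu_y$. ∎

Hence $\mathfrak v\subset\mathfrak o$, and $\mathfrak o/\mathfrak v$ embeds in the Killing algebra of the connected $n$-manifold $X_{pr}$. This gives the bound.

Now let $X$ be complete. The tangent cone at $x$ is $\nu_x/K_x$, and the union of the lines through its vertex is $\nu_x^{K_x}$. So isometries of $X$ preserve the dimensions of strata. By (F3), $X$ is the metric completion of $X_{pr}$. Therefore $\operatorname{Isom}(X)=\operatorname{Isom}(X_{pr})$. This is a Lie group, whose Lie algebra consists of the complete Killing fields of $X_{pr}$.

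The projection of an element of $\mathfrak o$ is complete. Indeed, an integral curve has constant speed, so it converges in $X$ at any finite time. In a chart at the limit point the flow is induced by an invariant field, so it preserves isotropy types. Hence the limit is principal and the curve continues.

Conversely, let $\varphi_t$ be a one-parameter group of isometries of $X$. We lift its generator near a given point $x$. As in [AR], we compare normal spaces along the flow line.

Work in a chart $S$ at $x$ with an invariant metric as in (F3), and write $K=K_x$ and $V=\nu_x$. The group $\varphi_t$ preserves the stratum of $x$ and acts on it by isometries. By the Myers–Steenrod theorem, $x_t=\varphi_t(x)$ is a smooth curve in $S^K$ for small $t$.

Let $E_t$ be parallel transport along this curve followed by $\exp_{x_t}$. It is an equivariant embedding of a small ball of $V$ into $S$. The induced map $\bar E_t$ takes rays to the minimizing geodesics issuing from $x_t$. So $\bar\Lambda_t=\bar E_t^{-1}\varphi_t\bar E_0$ commutes with dilations. It therefore equals the differential of $\varphi_t$ on tangent cones, and is an isometry of $V/K$.

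The point $\bar\Lambda_t(p)$ depends smoothly on $(t,p)$ for principal $p$. The isometry group of $V_{pr}/K$ embeds in the frame bundle, so $\bar\Lambda_t$ is a smooth path in that group. By (F4) it lifts to a smooth path $\Lambda_t\in O(V)^K$ with $\Lambda_0=1$. Then
$$\frac{d}{dt}\Big|_{0}E_t\Lambda_tE_0^{-1}$$
is a smooth invariant field near $x$ that projects to the generator of $\varphi_t$.

A partition of unity on $X$ patches these lifts to a class in $\mathfrak X$. It lies in $\mathfrak o$ by Lemma 3. This proves (a). ∎

## 4. Polynomial vector fields

In this section $V\ne0$ is an orthogonal representation of a compact Lie group $K$, and $n=\dim V/K$. Put
$$\mathcal O=\mathbb R[V]^K,\qquad A=\operatorname{Pol}(V,\mathfrak k)^K,\qquad B=\operatorname{Pol}(V,V)^K,\qquad Q=B/\rho A.$$
Here $A$, $B$ and $Q$ are finitely generated graded $\mathcal O$-modules. We give linear vector fields degree $0$, so that $\rho$ preserves degrees. Let $\mathfrak m\subset\mathcal O$ be the irrelevant ideal, and let $Q_0=H^0_{\mathfrak m}(Q)$ be the submodule killed by a power of $\mathfrak m$.

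**Proposition 4.**

1. If $Y\in B$ has the form $\rho\psi$, with $\psi$ smooth and equivariant, near every nonzero orbit, then $[Y]\in Q_0$.
2. $Q_0$ is spanned by classes of linear fields.
3. If $n\ge2$, then $\dim Q_0\le1$.
4. If $Q_0\ne0$, then $V$ has a wall point with $\dim S_1\in\{4,6,\dots\}$.

The proof takes up the rest of this section.

### Step 1. Real zeros, and part 1

**Lemma 5.** Let $I\subset\mathcal O$ be an ideal stable under the derivations in $B$, and let $\Omega\subset V$ be its real zero set. Then $\sqrt I$ is the ideal of invariants vanishing on $\Omega$. In particular, $\dim\mathcal O/I=\dim\Omega/K$.

*Proof.* Let $w\in V_{\mathbb C}$ be a zero of $I$ with closed $K_{\mathbb C}$-orbit. Its stabilizer is reductive, so after moving $w$ in its orbit the stabilizer is $L_{\mathbb C}$ with $L\subset K$.

Every vector of $V_{\mathbb C}^L$ is the value at $w$ of an element of $B\otimes\mathbb C$: define it equivariantly on the closed orbit, extend polynomially, and average. These fields are tangent to $V_{\mathbb C}^L$ and preserve $I\otimes\mathbb C$. So the elements of $I$, restricted to $V^L_{\mathbb C}$, vanish to infinite order at $w$. Hence $V^L\subset\Omega$, and an invariant vanishing on $\Omega$ vanishes at $w$.

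The Nullstellensatz gives the first claim. The second holds because a semialgebraic set has the dimension of its Zariski closure. ∎

Lemma 5 applies to the annihilator of any $\mathcal O$-module on which $B$ acts with the Leibniz rule.

**Lemma 6.** Let $g,g_1,\dots,g_r$ be polynomial equivariant maps between two representations of a compact group. If $g$ is a smooth combination of the $g_i$ near a point $w$, then $qg=\sum q_ig_i$ for invariant polynomials $q,q_i$ with $q(w)\ne0$.

*Proof.* Take Taylor series at $w$. Faithful flatness of completion gives such a relation with arbitrary polynomials. Multiply it by $q$ and average. ∎

The classes described in part 1 form a submodule of $Q$. It is stable under brackets with $B$, because $[Y,\rho\psi]=\rho(Y\psi)$ for invariant $Y$. By (F5) and Lemma 6, its annihilator has no nonzero real zero. By Lemma 5, the annihilator contains a power of $\mathfrak m$. This proves part 1.

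### Step 2. Reduction to connected groups, and the case $n=1$

By averaging, $Q_0$ is the $K$-fixed part of the corresponding module for the identity component $K^0$. A wall point for $K^0$ becomes a wall point for $K$, with the same $S_1$, after a small generic displacement along $S_0$. So we assume from now on that $K$ is connected.

A field $Y$ with class in $Q_0$ satisfies $\langle Y(w),w\rangle=0$. Hence $Q_0$ lies in degrees $\ge0$.

Let $J$ denote the complex structure on $\mathbb C^m$, or right multiplication by $i$ on $\mathbb H^m$. Define
$$\beta(w)=\tfrac{i}{m-1}\,(m\,ww^*-|w|^2)\in\mathfrak{su}(m)\ \ (m\ge2),\qquad\text{respectively}\qquad \beta(w)=wiw^*\in\mathfrak{sp}(m).\tag{1}$$
In both cases $\beta$ is quadratic and equivariant, and $\beta(w)w=|w|^2Jw$.

Let $n=1$. If $\dim V=1$, then $Q_0=0$. Otherwise $K$ is transitive on the unit sphere. A homogeneous invariant field tangent to that sphere is determined by its value in $(e^\perp)^{K_e}$ at one unit vector $e$. By (F8), this space is:

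- $\mathbb RJe$ for $U(m)$, for $SU(m)$ with $m\ge3$, and for $Sp(m)U(1)$;
- $e\operatorname{Im}\mathbb H$ for $Sp(m)$;
- zero otherwise.

So a homogeneous polynomial field of this kind is $|w|^{2d}\Lambda w$ with $d\ge0$, where $\Lambda$ is a multiple of an invariant complex structure. Either $\Lambda$ comes from $\mathfrak k^K$, or (1) shows that $|w|^2\Lambda w\in\rho A$. (For $Sp(m)$, replace $i$ by any imaginary quaternion.)

Thus $Q_0=\mathfrak q(K,V)$. It is $\mathbb R$ for $SU(m)$ with $m\ge3$, it is $\mathfrak{sp}(1)$ for $Sp(m)$, and it is $0$ otherwise. This proves the proposition for $n=1$. **From now on $n\ge2$.**

### Step 3. The kernel of $\rho$

Let $\mathcal Z=\ker(\rho:A\to B)$. Fix a principal isotropy group $H$ and put
$$U=V^H,\qquad N=N_K(H),\qquad\Gamma=(N/H)^0,\qquad \mathfrak z=\mathfrak h^H,\qquad R=\mathbb R[U]^\Gamma.$$
The identity component of the centralizer of $H$ maps onto $\Gamma$, so $\Gamma$ acts trivially on $\mathfrak z$. By (F6), principal points are dense in $U$, and $R$ is finite over $\mathcal O$, of dimension $n$. The group $\Gamma$ acts freely on the principal points.

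Let $u\in U$ be a wall point, with $L=K_u\supset H$ and $\nu_u=S_0\oplus S_1$. The slice representation of $N$ at $u$ is $S_0\oplus S_1^H$. By density of principal points there is a unit vector $e\in S_1$ with $L_e=H$. Then $(N\cap L)/H$ acts simply transitively on the unit sphere of $S_1^H$.

For $z\in\mathfrak z$, define $\hat z$ on the unit sphere of $S_1$ by
$$\hat z(\ell e)=\operatorname{Ad}_\ell z\qquad(\ell\in L).$$
If $\dim S_1=1$, then $\hat z$ is affine. Otherwise $L=L^0H$. Split $\mathfrak l=\mathfrak l_0\oplus\mathfrak l_1$ into $L$-invariant ideals, where $\mathfrak l_0$ is the kernel of the action on $S_1$. Both components of $z=z_0+z_1$ lie in $\mathfrak z$. The component $z_0$ is central in $\mathfrak l$, so $\hat z_0$ is constant. The component $z_1$ is central in $\mathfrak h\cap\mathfrak l_1$. By (F8) there are two possibilities.

- *Ordinary wall.* Every $\hat z$ is affine. This covers the case $\dim S_1=1$, the case where every $z_1$ vanishes, and $\mathfrak l_1=\mathfrak{so}(3)$ acting on $\mathbb R^3$.
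- *Unitary wall.* The algebra $\mathfrak l_1$ is $\mathfrak{su}(m)\oplus\mathbb RJ$ with $m\geq2$, or $\mathfrak{sp}(m)\oplus\mathbb RJ$, and $z_1=\lambda_u(z)(\beta(e)-J)$ for a nonzero linear form $\lambda_u$ on $\mathfrak z$. Then $\hat z=\text{const}+\lambda_u(z)\beta$.

At a unitary wall, $\dim S_1\in\{4,6,\dots\}$. The element $\beta(e)-J$ lies in $\mathfrak z$, so its central component $J$ is fixed by $H$, and $S_1^H=\operatorname{span}(e,Je)$. Moreover
$$\ker\lambda_u=\{z\in\mathfrak z:[z,\mathfrak k_u]=0\}.\tag{2}$$

**Lemma 7.** Restriction to $U$ identifies $\mathcal Z$ with
$$\mathcal Z'=\{\zeta\in(R\otimes\mathfrak z)^N:\ \lambda_u\circ\zeta=0\text{ on }V^{K_u}\text{ for every unitary wall point }u\in U\}.$$

*Proof.* For $\psi\in\mathcal Z$, the value $\psi(w)$ is a $K_w$-fixed element of $\mathfrak k_w$. So restriction maps $\mathcal Z$ into $\mathcal Z'$. It is injective because $KU=V$.

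Let $\zeta\in\mathcal Z'$. It extends smoothly and equivariantly to $V_{pr}=K\times_NU_{pr}$. We show that it also extends near the orbit of a wall point $u$. For $y\in S_0$, $r\in\mathbb R$ and a unit vector $w\in S_1$, write
$$\widehat{\zeta(u+y+re)}(w)=a(y,r)+b(y,r)w+c(y,r)\beta(w).$$
The coefficients are polynomial in $(y,r)$, and the last term is absent at an ordinary wall.

Some element of $N\cap L$ sends $e$ to $-e$, so this expression is invariant under $(r,w)\mapsto(-r,-w)$. Hence $a$ and $c$ are even in $r$, and $b$ is odd. Also $c(y,0)=\lambda_u\zeta(u+y)=0$, so $r^2$ divides $c$. The expression is therefore an $L$-equivariant polynomial in $(y,rw)\in S_0\oplus S_1$. By the slice theorem it gives a smooth $K$-equivariant map near $Ku$ that agrees with $\zeta$ on $U$ near $u$.

Let $I$ be the annihilator of the finitely generated module $\mathcal Z'/\mathcal Z$. Fields in $B$ are tangent to all fixed subspaces, so they act on this module by differentiation, and $I$ is $B$-stable.

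Let $u\in U$ be a principal point or a wall point. By (F5), (F6) and Lemma 6 for the group $N$, some multiple $q\zeta$ with $q\in\mathcal O$ and $q(u)\ne0$ is the restriction of an element of $A$. That element lies in $\mathcal Z$, since it is $\mathfrak z$-valued on $U$. So $I$ has no real zero at such points, and Lemma 5 gives $\dim\mathcal O/I\le n-2$.

For $0\ne q\in I$, write $q\zeta=\psi_q|_U$ with $\psi_q\in\mathcal Z$. The rational equivariant map $\psi_q/q$ is independent of $q$. Its reduced denominator $q_0$ is invariant, since $K$ is compact and connected. It divides every element of $I$. If $q_0$ were nonconstant, we would have $\dim\mathcal O/I\ge n-1$. So $q_0$ is constant and $\zeta\in\mathcal Z$. ∎

### Step 4. The equations of the unitary walls

Let $u\in U$ be a unitary wall point. Its isotropy group in $\Gamma$ is the circle $T=(N\cap L)/H$, generated by $J$. The slice representation is $S_0\oplus\mathbb R^2$, with $T$ acting freely on $\mathbb R^2\setminus 0$.

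We have $u+S_0\subset V^L\subset U^T$, and near $u$ the space $U^T$ is contained in $\Gamma(u+S_0)$. So $u+S_0$, $V^L$ and $U^T$ have the same vanishing ideal in $R$. It is a prime of height one, since $\dim S_0=n-1$. The ring $R$ is factorial because $\Gamma$ is compact and connected. So this ideal is generated by a homogeneous irreducible polynomial $F_u$.

Let $F_1,\dots,F_k$ be the distinct polynomials obtained in this way, up to scalars. There are finitely many because $\Gamma$ has finitely many orbit types. Let $T_1,\dots,T_k$ be corresponding circles, and let $\mathfrak z_i$ be the intersection of the spaces $\ker\lambda_u$ with $F_u=F_i$. Define $\tilde{\mathcal Z}$ and $C$ by the exact sequence
$$0\to\tilde{\mathcal Z}\to R\otimes\mathfrak z\to\bigoplus_{i=1}^k(R/F_iR)\otimes(\mathfrak z/\mathfrak z_i)\to C\to0.\tag{3}$$
By Lemma 7, $\mathcal Z=\tilde{\mathcal Z}^N$. This is a graded direct summand of $\tilde{\mathcal Z}$ over $\mathcal O$.

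**Lemma 8.** $F_1,\dots,F_k$ is a regular sequence in $R$. In particular, $k\le n$.

*Proof.* For $f\in R$ the gradient $\nabla f$ is tangent to $U^{T_i}$. So
$$D_if=\langle\nabla F_i,\nabla f\rangle/F_i$$
defines a derivation of $R$ of degree $-2$. For $j\ne i$, the polynomial $\langle\nabla F_i,\nabla F_j\rangle$ is divisible by $F_iF_j$ and has smaller degree. Hence $D_iF_j=0$.

Let $d=\deg F_i$, and let $p$ be maximal with $D_i^pF_i\ne0$, so that $p\le d/2$. Along an integral curve $x(t)$ of $\nabla F_i/F_i$, Euler's identity and the Cauchy–Schwarz inequality give
$$\frac d{dt}|x|^2=2d,\qquad\frac d{dt}\log|F_i|=\frac{|\nabla F_i|^2}{F_i^2}\ge\frac{d^2}{|x|^2}.$$
So the curve exists for all $t\ge0$, and $|F_i(x(t))|\ge ct^{d/2}$ with $c>0$. But $F_i(x(t))$ is a polynomial in $t$ of degree at most $p$. Hence $p=d/2$, and $D_i^pF_i$ is a nonzero constant.

The derivation $D_i$ acts locally nilpotently on $R/(F_1,\dots,F_{i-1})$. For $g\ne0$ in this ring, let $l$ be maximal with $D_i^lg\ne0$. Then
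$$D_i^{p+l}(F_ig)=\tbinom{p+l}{p}\,D_i^pF_i\cdot D_i^lg\ne0,$$
so $F_ig\ne0$. ∎

**Lemma 9.** Up to a scalar, $F_i=f_i\bar f_i$ for a complex polynomial $f_i$. The centre of $\Gamma$ has dimension at least $k$.

*Proof.* Take a unitary wall point with circle $T_i$, and put $z=\beta(e)-J\in\mathfrak z$. For an $H$-module $E$, let $E_+\subset E_{\mathbb C}$ be the sum of the eigenspaces of $-\sqrt{-1}\,z$ with positive eigenvalue.

For $x\in U$, the map $\mathfrak k\to V$, $a\mapsto ax$, commutes with $z$. If $x$ is principal, then $z$ acts trivially on its kernel $\mathfrak h$ and on its cokernel $\nu_x$. So, after choosing bases,
$$f(x)=\det(\mathfrak k_+\to V_+,\ a\mapsto ax)$$
is a nonzero complex polynomial on $U$.

Under the centralizer of $H$, the polynomial $f$ transforms by the character $\chi=\det_{V_+}/\det_{\mathfrak k_+}$. So $f$ is a semi-invariant of $\Gamma$. As an $L$-module, $V\cong\mathfrak k/\mathfrak l\oplus S_0\oplus S_1$, and $J$ acts trivially on $\mathfrak l$ and on $S_0$. Therefore
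$$d\chi(J)=\operatorname{tr}\big(J|_{(S_1)_+}\big).$$

By (1), $z$ acts on $S_1$ as $-JP$, where $P$ is nonzero, positive semidefinite, and commutes with $J$. Its eigenvalues are $0$ and $m/(m-1)$ in the complex case, and are among $0,1,2$ in the quaternionic case. So $(S_1)_+$ is nonzero and lies in a single eigenspace of $J$. Hence $d\chi(J)\ne0$.

Since $\Gamma$ is connected, the irreducible complex factors of $f$ are semi-invariants. One of them, $f_i$, has a character $\chi_i$ that is nontrivial on $T_i$. Then $f_i$ vanishes on $U^{T_i}$ and is not proportional to $\bar f_i$. So $f_i\bar f_i$ is an irreducible element of $R$ divisible by $F_i$, and it equals $F_i$ up to a scalar.

If $\chi_i$ is nontrivial on $T_j$, the same argument shows that $F_j$ is proportional to $f_i\bar f_i$, so $j=i$. Thus $d\chi_1,\dots,d\chi_k$ are linearly independent. ∎

**Lemma 10.** If $k=n$, then $U=\mathbb C^n$, the group $\Gamma$ is the standard torus, $F_i=|u_i|^2$, and $R=\mathbb R[F_1,\dots,F_n]$. Moreover $\dim\mathfrak z/\mathfrak z_i=1$.

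*Proof.* Decompose $U=U_1\oplus\dots\oplus U_l$ into irreducible $\Gamma$-modules. The invariants $|u_j|^2$ are algebraically independent, so $l\le n$. By Schur's lemma, the centre of $\Gamma$ acts on each $U_j$ through a group of dimension at most one. By Lemma 9, $l=n$ and each $U_j$ is nontrivial.

The generic orbits have codimension $n$, so they are products of spheres. Thus $R=\mathbb R[|u_1|^2,\dots,|u_n|^2]$, and $\Gamma$ acts freely where all $u_j\ne0$. So $F_i$ divides $\prod_j|u_j|^2$, and after reordering $F_i=|u_i|^2$. The factorization in Lemma 9 gives $\dim U_i=2$. Hence $\Gamma$ is the standard torus.

All unitary wall points $u$ with $F_u=F_i$ now have the same circle $T_i$. For $x\in U^{T_i}$ near such a point $u$, the algebra $\mathfrak k_x$ is conjugate to $\mathfrak k_u$ by an element that fixes $\mathfrak z$.

Let $z\in\ker\lambda_u$. By (2), the linear maps $a\mapsto ax$ and $a\mapsto(ax,[z,a])$ on $\mathfrak k$ have equal rank for these $x$. They therefore have equal rank on a dense subset of $U^{T_i}$, and on that subset $[z,\mathfrak k_x]=0$. Applying this near another such wall point $u'$ gives $z\in\ker\lambda_{u'}$. So $\mathfrak z_i=\ker\lambda_u$. ∎

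### Step 5. Local cohomology

Since $n\ge2$, there is a homogeneous invariant of positive degree coprime to $|w|^2$. The two form a regular sequence on $\mathbb R[V]\otimes\mathfrak k$, and hence on its direct summand $A$. So $H^1_{\mathfrak m}(A)=0$. Also $H^0_{\mathfrak m}(B)=0$. The long exact sequences give graded injections
$$Q_0\hookrightarrow H^1_{\mathfrak m}(\rho A)\hookrightarrow H^2_{\mathfrak m}(\mathcal Z)\hookrightarrow H^2_{\mathfrak m}(\tilde{\mathcal Z}).\tag{4}$$

We claim that $H^2_{\mathfrak m}(R)$ and $H^1_{\mathfrak m}(R/F_iR)$ vanish in degrees $\ge0$. The first statement follows from (F7). So does the second if $n\ge3$.

If $n=2$, restriction to a line in $U^{T_i}$ identifies the one-dimensional domain $R/F_iR$ with a graded subring of $\mathbb R[t]$ containing $t^2$. There are two cases.

- If $U$ is reducible, the generic orbits are products of two spheres, one of which may be a point. So $R$ is generated in degrees at most $2$.
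- If $U$ is irreducible, the central circle given by Lemma 9 contains $-1$. So $R$ has only even degrees.

In both cases $R/F_iR$ is $\mathbb R[t]$ or $\mathbb R[t^2]$, which proves the claim.

Split (3) into two short exact sequences. The claim shows that in each degree $d\ge0$, the space $H^2_{\mathfrak m}(\tilde{\mathcal Z})_d$ is a quotient of $H^0_{\mathfrak m}(C)_d$. With (4), this gives
$$\dim(Q_0)_d\le\dim H^0_{\mathfrak m}(C)_d\qquad(d\ge0).\tag{5}$$

*Case $k<n$.* By Lemma 8 and (F7), we can extend $F_1,\dots,F_k$ to a homogeneous regular sequence $F_1,\dots,F_k,g$. Then $R$ is free over $\mathbb R[F_1,\dots,F_k,g]$. The module $C$ is obtained by base change from a module over $\mathbb R[F_1,\dots,F_k]$. So $g$ acts injectively on $C$, and $H^0_{\mathfrak m}(C)=0$. By (5), $Q_0=0$.

*Case $k=n$.* By Lemma 10, $C$ is graded by the exponents $a\in\mathbb N^n$ of monomials in the $F_i$, and
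$$C_a=\operatorname{coker}\Big(\mathfrak z\to\bigoplus_{i:\,a_i=0}\mathfrak z/\mathfrak z_i\Big).$$
If $a_i\ge1$, multiplication by $F_i$ is a bijection $C_a\to C_{a+e_i}$. So $H^0_{\mathfrak m}(C)$ lies in $C_0$, and indeed in the kernel of $F_1:C_0\to C_{e_1}$. This kernel is the image of $\mathfrak z/\mathfrak z_1$, so it has dimension at most one. By (5), $Q_0$ lies in degree $0$ and has dimension at most one.

Finally, if $Q_0\ne0$ then $k=n$, so a unitary wall exists. This proves Proposition 4. ∎

## 5. Proofs of Theorem A(b), (c) and Corollary B

### The linearization map

Given a vertical class and $x\in M$, choose a representative with $v(x)=0$. The linearization of $v$ induces an endomorphism of $\nu_x$. Another such representative differs by $\delta a$ with $a(x)\in\mathfrak k_x$, and this changes the endomorphism by the action of $a(x)$. We obtain a well-defined element $j_x\in\operatorname{End}(\nu_x)/\mathfrak k_x$.

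By (F2), $j_x$ can be computed on any slice through $x$, whether or not $x$ is its centre. Local bisections identify its values at the points of one orbit.

In a chart centred at $x$, write $K=K_x$ and $V=\nu_x$, and represent the class by an invariant field $Y$. Then $Y$ annihilates all invariant polynomials, and so does its linear part. Hence $DY(0)\in\mathfrak a(K,V)$ and $j_x\in\mathfrak q_x$.

Conversely, any element of $\mathfrak a(K,V)$, multiplied by an invariant cut-off function, defines a vertical class supported near $x$. So $j$ is onto every finite subproduct.

In this chart, the vanishing of $j_w$ at a point $w$ reads:
$$\text{there is }a\in\mathfrak k\text{ with }Y(w)=aw\text{ and }(DY(w)-a)V\subset\mathfrak kw.\tag{6}$$
For fixed $w$, this is a linear condition on the 1-jet of $Y$ at $w$.

### Injectivity of $j$

We prove the following statement by induction on $(\dim K,|\pi_0K|)$, ordered lexicographically.

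> On any proper groupoid, a vertical class with $j=0$ vanishes near each point with isotropy group $K$.

Take a chart $S\subset V$ at such a point, and an invariant field $Y$ satisfying (6) everywhere. We show that the Taylor series of $Y$ at every point of $S$ has the form $\rho\psi$ with $\psi$ formal. At points outside $V^K$ this holds by induction.

Write $V=V^K\oplus V_1$. The field $Y$ takes values in $V_1$, so we may assume $V_1\ne0$. Its Taylor series at $(y_0,0)$ is
$$\sum_{\alpha,d}(y-y_0)^\alpha\,Y_{\alpha,d}(w),$$
where $Y_{\alpha,d}$ is an invariant field on $V_1$ with homogeneous coefficients of degree $d$.

Each field $Y(y,\cdot)$ satisfies (6) on a ball in $V_1$. Condition (6) is preserved by linear combinations, $C^1$ limits and dilations. So it holds for the derivatives $\partial_y^\alpha Y(y_0,\cdot)$. By successive rescaling limits, it holds for each $Y_{\alpha,d}$ on all of $V_1$.

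Nonzero points of $V_1$ have smaller isotropy groups. By induction and Proposition 4(1), the class of $Y_{\alpha,d}$ lies in the module $Q_0$ of $(K,V_1)$. If $d\ne1$, it vanishes by Proposition 4(2). If $d=1$, condition (6) at the origin says that $Y_{\alpha,1}$ is given by an element of $\mathfrak k$. This proves the claim about Taylor series.

By Malgrange's theorem (F5), $Y=\rho\psi$ for a smooth map $\psi:S\to\mathfrak k$. Averaging makes $\psi$ equivariant, so the class vanishes on the chart. This completes the induction and proves (b). ∎

### Proof of (c)

By (a) and (b), $\mathfrak o$ is finite-dimensional exactly when $Z$ is finite. Assume this, and let $x\in Z$.

The algebra $\mathfrak q$ vanishes at the nonzero points of $\nu_x$ near the origin, and by scaling at all nonzero points. In particular $\nu_x^{K_x}=0$, since all fixed points have the same normal representation.

Apply (b) to $K_x\ltimes(\nu_x\setminus0)$. It shows that every element of $\mathfrak a(K_x,\nu_x)$ satisfies the hypothesis of Proposition 4(1). So $\mathfrak q_x$ embeds in $Q_0$. If $n\ge2$, Proposition 4(3) gives $\mathfrak q_x\cong\mathbb R$. If $n=1$, Step 2 shows that $\mathfrak q_x$ is a nonzero subalgebra of $\mathbb R$ or $\mathfrak{sp}(1)$, hence one of these two algebras.

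Since $\nu_x^{K_x}=0$, every invariant field in a chart at $x\in Z$ vanishes at the centre. Linearization, with the appropriate sign, is therefore a Lie algebra homomorphism
$$\mathfrak o\longrightarrow\bigoplus_{x\in Z}\mathfrak{so}(\nu_x)^{K_x}\big/\operatorname{im}\mathfrak k_x^{K_x}.$$
By (b), it maps $\mathfrak v$ isomorphically onto $\bigoplus_{x\in Z}\mathfrak q_x$.

The target has an invariant inner product. So within the image of $\mathfrak o$, the image of $\mathfrak v$ has a complementary ideal. The preimage of that ideal is an ideal of $\mathfrak o$ complementary to $\mathfrak v$. ∎

### Proof of Corollary B

Suppose $Z\ne\emptyset$, and choose $x\in Z$ with $(\dim K_x,|\pi_0K_x|)$ minimal. Write $\nu_x=\nu_x^{K_x}\oplus V_1$. Then $\mathfrak q(K_x,V_1)=\mathfrak q_x\ne0$, while $\mathfrak q$ vanishes at all nonzero points of $V_1$.

As in the proof of (c), the module $Q_0$ of $(K_x,V_1)$ is nonzero. Proposition 4(4) then gives a wall point of the excluded kind, which we may scale into the chart at $x$. This is a contradiction. So $Z=\emptyset$, and Theorem A gives $\mathfrak v=0$ and the bound. ∎
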